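\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\define}{\textbf}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieb}{\mathfrak{b}}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liem}{\mathfrak{m}}
\newcommand{\liea}{\mathfrak{a}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Des}{Des}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
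\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A duality for Schubert problems in all Lie types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to each Schubert problem, in any Lie type, a dual problem of factoring an element of the maximal unipotent subgroup. The two problems present one variety as a generically finite cover of two tori. We prove that the invariant volume forms of these tori pull back to the same form, up to an explicit power of $2$ or $3$. In types $A$, $D$, $E$, it follows that when either problem has a single solution, all solutions of the other can be real, or $p$-adic for any given $p$.

A criterion for unique factorization, stated in terms of inversion sets, then extends Vakil's reality theorem from Grassmannians to several classes of problems on simply laced flag varieties.
\end{abstract}
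\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix general flags in a vector space, and impose a Schubert condition with respect to each of them on a variable subspace. When the codimensions add up to the dimension of the Grassmannian, there are finitely many solutions, and the Giambelli formula computes their number. One also knows a good deal about the solutions themselves. Vakil proved that the flags can be chosen so that all solutions are distinct and real, and likewise over the $p$-adic numbers \cite{vakil}. A second proof of reality comes from the theorem of Mukhin, Tarasov, and Varchenko \cite{mtv}.

For the flag variety $G/P$ of a simple group, the number of solutions is again given by a calculation with Chern classes. Anderson works this out for $G_2$, in the setting of vector bundles, and asks for a similar treatment of the other exceptional groups \cite{anderson}. It is less clear how to describe the solutions. Vakil's argument follows every component through an explicit sequence of degenerations, and this depends on the linear algebra of subspaces. The subject of this article is the following question, which goes back to Sottile \cite{sottile}:

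\begin{quote}
\emph{Let $G$ be a split simple group, and consider a Schubert problem on $G/P$. How do the solutions behave when the flags degenerate, and can the flags be chosen so that all solutions are real?}
\end{quote}

Our approach is to compare the Schubert problem with a second one. The conormal spaces to the Schubert varieties at a solution are Lie subalgebras of the nilradical of a Borel subalgebra. The intersection is transverse exactly when their sum is direct; this is the basis of the nonvanishing criteria in \cite{bk,purbhoo}. We consider the multiplication map of the corresponding \emph{groups}, and call the problem of inverting it the dual problem. The two problems usually have different degrees. Nevertheless they are defined on the same variety, and they determine the same logarithmic volume form there, up to a known constant (Theorem \ref{thm:duality}).

This identity holds for every Schubert problem with a solution, in every Lie type. It determines the determinant of the leading exponents of each solution (Theorem \ref{thm:leading}). In simply laced types, it implies that each problem is fully real when the other has degree one (Theorem \ref{thm:real}). The dual degree can often be seen to be one by inspection (Theorem \ref{thm:criterion}). For a Grassmannian it is one because the unipotent radical is abelian, and we recover Vakil's theorem in characteristic zero without following any components.

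We do not settle the reality question for all Schubert problems. When both degrees exceed one, Theorems \ref{thm:duality} and \ref{thm:leading} remain true, but we draw no conclusion about real solutions.

The closest earlier work is that of Hodges and Yin \cite{hy}. For three flags in type $A$, they choose a valuation on matrix entries satisfying Monge inequalities, and prove by a tensor rank argument that the Deodhar parameters of every solution have independent valuations. They deduce a counting rule in $\#\mathrm{P}$. We take from them the idea of recording a solution by its Deodhar parameters with respect to each pair of flags. Theorem \ref{thm:leading} is an analogue of their independence theorem, with an exact determinant; we do not obtain their algorithmic result in other types. Configurations of decorated flags, and the forms on them, are due to Fock and Goncharov \cite{fg}; see also \cite{gs}. Their relation among the four faces of a tetrahedron of general flags suggested Theorem \ref{thm:duality}. The anticanonical boundary of a Richardson variety is studied in \cite{kls}.

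Reality outside Grassmannians has been established for special conditions on some classical flag manifolds \cite{sottile}, and for maximal orthogonal Grassmannians \cite{purbhoo-og}. The effect of the cyclic order of the flags was discovered in \cite{rsss}. It reappears here as the order of the factors in the dual problem.

\medskip
\noindent
{\it Notation and conventions.} Varieties are defined over $\Q$. The group $G$ is split, simple, and simply connected, with opposite Borel subgroups $B=TU$ and $B^-=TU^-$. We write $\lieg,\lieb,\liet,\lien,\lien^-$ for the Lie algebras of $G,B,T,U,U^-$. The set of positive roots is $R^+$, and $N=|R^+|$. Fix a Chevalley basis, with root vectors $e_\alpha,f_\alpha$ for $\alpha\in R^+$, and let $\dot w$ be the standard lift of an element $w$ of the Weyl group. We denote the identity and the longest element by $1$ and $w_0$.

Normalize the invariant form on $\lieg$ so that $d_\alpha=(e_\alpha,f_\alpha)$ is $1$ for long roots. It is then $2$ or $3$ for short roots. In types $A$, $D$, $E$, all roots are long.

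Let $\Phi(w)=\{\alpha\in R^+ \mid w\alpha<0\}$, and let $U_w\subset U$ be the subgroup with these roots. A \emph{flag} is a point $y=gB^-$ of $G/B^-$. It defines a Schubert cell
\[
 \Omega^\circ_w(y)=gB^-\dot wB/B\subset G/B
\]
of codimension $\ell(w)$, with closure $\Omega_w(y)$ and class $\sigma_w$. Two flags are \emph{opposite} if their stabilizers meet in a torus.

\emph{Coordinates} on a variety are algebraically independent generators $t=(t_1,\dots,t_m)$ of its function field. We write $\dlog t=\bigwedge_i dt_i/t_i$.

\section{Overview}\label{sec:overview}

This section gives the definitions and the statements. The proofs occupy \S\S\ref{sec:forms}--\ref{sec:factor}.

\subsection{The dual problem}

A \define{Schubert problem} is a sequence $(w_1,\dots,w_n)$ in the Weyl group, with $n\geq 3$ and $\sum\ell(w_i)=N$. Its degree is
\[
 c=\int_{G/B}\sigma_{w_1}\cdots\sigma_{w_n}.
\]
We assume throughout that $c>0$. For general flags $y_i$, the varieties $\Omega_{w_i}(y_i)$ meet transversally in $c$ points, all of which lie in the open cells \cite{kleiman}.

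\begin{definition}
Let $H_i=b_iU_{w_i}b_i^{-1}$, for general elements $b_i\in U$. The \define{dual problem} is to write a general element of $U$ as a product $v_1v_2\cdots v_n$, with $v_i\in H_i$. The number of solutions is the \define{dual degree} $c^\vee$.
\end{definition}

The order of the $w_i$ is part of the data of the dual problem. We will also need the number
\begin{equation}\label{eqn:kappa}
 \kappa=\prod_{\alpha\in R^+}d_\alpha \Big/ \prod_{i=1}^n\,\prod_{\alpha\in\Phi(w_i)}d_\alpha .
\end{equation}
It is a power of $2$ or $3$, possibly with negative exponent. In types $A$, $D$, $E$ it equals $1$.

\subsection{Volume forms}

A \define{decorated flag} is a point of $\cA=G/U^-$. Let $C$ be the variety of $G$-orbits of sequences $(y_1,\dots,y_n)$ of flags in which cyclically consecutive flags are opposite and $y_n$ is decorated. Its dimension is
\[
 m=(n-2)N .
\]
Let $Z$ be the variety of $G$-orbits of such sequences together with a point $x\in\bigcap\Omega^\circ_{w_i}(y_i)$.

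For a fixed pair of opposite flags $y,y'$, the intersection $R_{u,v}=\Omega_u^\circ(y)\cap\Omega_v^\circ(y')$ is an open Richardson variety. There are two maps
\[
 C\ \xleftarrow{\ f\ }\ Z\ \xrightarrow{\ g\ }\ Y=R_{w_1,w_2}\times R_{w_2,w_3}\times\cdots\times R_{w_n,w_1}.
\]
The first forgets $x$. The second records the position of $x$ with respect to each consecutive pair of flags; the precise normalization is given in \S\ref{subsec:config}. Deodhar's parameters on the factors give coordinates $q=(q_1,\dots,q_m)$ on $Y$.

\begin{theorem}\label{thm:duality}
The variety $Z$ is irreducible, and $f$ and $g$ are dominant and generically finite, of degrees $c$ and $c^\vee$. There are coordinates $t$ on $C$, depending only on $G$ and $n$, such that
\[
 f^*\dlog t=\pm\,\kappa\; g^*\dlog q .
\]
\end{theorem}

\subsection{Leading terms}

Choose any total order on the group $\Q^m$, and let $\KK$ be the field of series $\sum\gamma_a t^a$ with coefficients in $\overline\Q$ and well-ordered support in $\Q^m$. This field is algebraically closed and contains $\Q(t)$. The Schubert problem for the configuration with coordinates $t$ therefore has $c$ solutions over $\KK$.

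\begin{theorem}\label{thm:leading}
At each of these solutions, the leading exponents $a_1,\dots,a_m\in\Q^m$ of $q_1,\dots,q_m$ satisfy
\[
 \det(a_1,\dots,a_m)=\pm1/\kappa .
\]
\end{theorem}

\subsection{Real solutions}

Say a Schubert problem is \define{enumerative over $k$} if there are flags defined over $k$ for which the intersection is transverse and consists of $c$ points rational over $k$. The dual problem is enumerative over $k$ if there are $b_i\in U(k)$ and an element of $U(k)$ with exactly $c^\vee$ factorizations, all rational over $k$. For $k=\R$ one says \define{fully real}.

\begin{theorem}\label{thm:real}
\leavevmode
\begin{enumerate}
\item Suppose $c^\vee=1$. Then $\kappa$ is an integer dividing $c$, and there are real flags for which the intersection is transverse and has at least $c/\kappa$ real points.
\item Suppose $c^\vee=1$ and $\kappa=1$. Then all $c$ solutions for the configuration with coordinates $t$ are defined over $\Q((t_1))\cdots((t_m))$. The Schubert problem is enumerative over $\R$ and over every $\Q_p$. For each of these fields, one sequence of flags serves for all such problems with $n$ conditions.
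\item Suppose $c=1$. Then $1/\kappa$ is an integer dividing $c^\vee$. If $\kappa=1$, the dual problem is enumerative over $\R$ and over every $\Q_p$.
\end{enumerate}
\end{theorem}

\subsection{Unique factorization}

Let $I\subset R^+$ be an upper ideal of the root poset. Call $I$ \define{tight} if
\[
 \sum_i|\Phi(w_i)\cap I|=|I| .
\]
These are the ideals along which Purbhoo splits the tangent space criterion \cite{purbhoo}. Given a difference $L=I\smallsetminus I'$ of nested ideals, let $L_i$ be the set of roots in $L$ which are greater than or equal to some root of $\Phi(w_i)\cap L$. Say a set of indices \define{commutes on $L$} if $\alpha+\beta\notin L$ whenever $\alpha\in L_i$ and $\beta\in L_j$ for distinct members $i,j$ of the set.

\begin{theorem}\label{thm:criterion}
Suppose $R^+=I_0\supset I_1\supset\cdots\supset I_r=\emptyset$ is a chain of tight ideals. Assume that for each layer $L=I_j\smallsetminus I_{j+1}$ there is an index $k$ such that both $\{1,\dots,k\}$ and $\{k+1,\dots,n\}$ commute on $L$. Then $c^\vee=1$.
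\end{theorem}

For a standard parabolic subgroup $P$, let $\hgt_P(\alpha)$ be the sum of the coefficients in $\alpha$ of the simple roots outside the Levi factor. A Schubert problem on $G/P$ is a sequence of minimal coset representatives $w_i$ whose lengths add up to $\dim G/P$. Two permutations have \define{separated descents} if every descent of one is less than or equal to every descent of the other, as in \cite{huang,kzj}.

\begin{corollary}\label{cor:classes}
Let $G$ be of type $A$, $D$, or $E$. A Schubert problem on $G/P$, with any number of conditions, is enumerative over $\R$ and over every $\Q_p$ in each of the following cases.
\begin{enumerate}
\item For $h=2,4,8,\dots$, the ideal $\{\alpha\mid\hgt_P(\alpha)\geq h\}$ is tight.
\item We have $P=P'\cap P''$, where $P'$ and $P''$ have abelian unipotent radicals, and each condition is pulled back from $G/P'$ or from $G/P''$.
\item The group is of type $A$, $P=B$, and the permutations can be divided into two families, each having pairwise separated descents.
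\end{enumerate}
\end{corollary}

Tightness for \emph{every} $h$ is the Levi-movability of Belkale and Kumar \cite{bk,rr}. Case (1) asks for it only at powers of two. This means at most four equalities for any flag variety of $E_8$, and at most two when $P$ is maximal. There is no condition on the codimensions in case (2). It covers, for instance, arbitrary conditions from the two spinor varieties in type $D$, or from the Cayley plane and its dual in type $E_6$. Case (3) includes any number of Grassmannian conditions together with one arbitrary condition.

\section{Configurations and Jacobians}\label{sec:forms}

All volume elements below are considered up to sign. The Chevalley basis determines invariant volume forms $\mu_G,\mu_U,\mu_T,\mu_\cA$ on $G,U,T,\cA$. Suppose one of these groups, or a product of them, acts freely on a variety and preserves a volume form $\mu$. Dividing $\mu$ by the form of the group then gives a volume form on the quotient.

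\subsection{The three varieties}\label{subsec:config}

The representation of highest weight $\rho$ is self-dual. Let $v_-$ be a lowest weight vector, and set
\[
 \Delta(gU^-,g'U^-)=\langle gv_-,g'v_-\rangle ,
\]
normalized so that $\Delta(U^-,\dot w_0U^-)=1$. This is a $G$-invariant function on $\cA\times\cA$. It is symmetric up to sign, and nonzero exactly when the underlying flags are opposite. A superscript $\circ$ on a product of $n$ subvarieties of $\cA$ will mean the open set where
\[
 \Pi=\Delta(A_1,A_2)\,\Delta(A_2,A_3)\cdots\Delta(A_n,A_1)
\]
does not vanish.

The torus acts on $\cA$ on the right. An element $\tau$ multiplies $\mu_\cA$ by $\rho(\tau)^{-2}$, and acting on either argument it multiplies $\Delta$ by $\rho(\tau)^{-1}$. So the form $\mu_\cA^{\wedge n}/\Pi$ is invariant under $G\times T^n$. The group $G\times T^{n-1}$ acts freely on $(\cA^n)^\circ$, with quotient $C$, and we obtain a volume form
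\[
 \omega_C=\frac{1}{\Pi}\cdot\frac{\mu_\cA^{\wedge n}}{\mu_G\wedge\mu_T^{\wedge(n-1)}} .
\]

Let $O_w=U\dot w^{-1}U^-/U^-\subset\cA$. This orbit is isomorphic to $U/U_w$, and the Chevalley basis gives it a $U$-invariant volume form $\mu_w$. The subvariety $B\dot w^{-1}B^-/U^-$ is the disjoint union of the right $T$-translates of $O_w$. The left action of $T$ permutes these translates simply transitively.

Now take a point of $Z$, and write $x=hB$. The condition $x\in\Omega^\circ_{w_i}(y_i)$ says that $h^{-1}y_i$ lies in $B\dot w_i^{-1}B^-/B^-$. Require $h^{-1}$ to carry the decoration of $y_n$ into $O_{w_n}$. This determines $h$ up to $U$, and then each $h^{-1}y_i$ has a unique decoration in $O_{w_i}$. Thus
\begin{equation}\label{eqn:Z}
 Z=U\backslash(O_{w_1}\times\cdots\times O_{w_n})^\circ .
\end{equation}
The action is free, because two opposite flags have a torus as their common stabilizer. In particular, $Z$ is smooth and irreducible of dimension $m$. It has the volume form
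\[
 \omega_Z=\frac1\Pi\cdot\frac{\mu_{w_1}\wedge\cdots\wedge\mu_{w_n}}{\mu_U}.
\]
The general fiber of $f$ is the set of solutions of the Schubert problem, so $\deg f=c$.

The group $G$ acts simply transitively on opposite pairs consisting of a flag and a decorated flag. The same argument therefore gives
\[
 R_{u,v}=U\backslash(O_u\times O_v)^\circ,
\]
which carries the nowhere vanishing form
\[
 \omega_{u,v}=\frac1\Delta\cdot\frac{\mu_u\wedge\mu_v}{\mu_U}.
\]
Let $\omega_Y$ be the product of these forms over the factors of $Y$. We define $g$ by sending the orbit of $(A_1,\dots,A_n)$ to the orbits of the $n$ pairs $(A_i,A_{i+1})$, with indices read modulo $n$.

\subsection{Two Jacobians}

Fix a point of $Z$, represented by $A_i=b_i\dot w_i^{-1}U^-$ with $b_i\in U$. The stabilizer of $A_i$ in $U$ is $H_i=b_iU_{w_i}b_i^{-1}$. Its Lie algebra $\lieh_i$ has the basis $\Ad(b_i)e_\alpha$, for $\alpha\in\Phi(w_i)$. Using these bases, set
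\[
 D=\det(\lieh_1\oplus\cdots\oplus\lieh_n\to\lien).
\]
Unipotent elements act with determinant one, so $D$ is a well-defined regular function on $Z$.

\begin{proposition}\label{prop:jacobians}
We have $f^*\omega_C=\pm\kappa D\,\omega_Z$ and $g^*\omega_Y=\pm D\,\omega_Z$.
\end{proposition}

\begin{proof}
All three forms contain the same factor $1/\Pi$, which we may ignore. Each tangent space is the cokernel of an infinitesimal action, and we compute the Jacobians with Lemma \ref{lemma:det}.

Let $\liem_i=\Ad(b_i\dot w_i^{-1})\lien^-$ be the stabilizer of $A_i$ in $\lieg$. Then $\liem_i\cap\lieb=\lieh_i$. The differential of $f$ is
\[
 \coker\Bigl(\lien\to\bigoplus\lien/\lieh_i\Bigr)\longrightarrow
 \coker\Bigl(\lieg\oplus\liet^{n-1}\to\bigoplus\lieg/\liem_i\Bigr).
\]
The volume element of $\lieg/\liem_i$ comes from applying $\Ad(b_i)$ to a subset of the Chevalley basis. It is compatible with the images of $\lien$ and $\lieb$, since $\Ad(b_i)$ preserves both. So the Jacobian of $f$ is, up to sign, the determinant of
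\[
 \lieg/\lien\oplus\liet^{n-1}\longrightarrow\bigoplus\lieg/(\lien+\liem_i).
\]
This map carries $\lieb/\lien\oplus\liet^{n-1}$ to $\bigoplus(\lieb+\liem_i)/(\lien+\liem_i)=\liet^n$, by
\[
 (h,h_1,\dots,h_{n-1})\mapsto(h+w_1^{-1}h_1,\ \dots,\ h+w_{n-1}^{-1}h_{n-1},\ h).
\]
That is an automorphism of the $n$th power of the coroot lattice. We are left with the map
\begin{equation}\label{eqn:normal}
 \lieg/\lieb\longrightarrow\bigoplus\lieg/(\lieb+\liem_i).
\end{equation}
Its source has the basis $f_\beta$, for $\beta\in R^+$. The $i$th summand of its target has the basis $\Ad(b_i)f_\alpha$, for $\alpha\in\Phi(w_i)$. Under the invariant form, the dual of that summand is $\lieh_i$, with dual basis $\Ad(b_i)e_\alpha/d_\alpha$. The matrix entries of \eqref{eqn:normal} are therefore
\[
 \frac{(f_\beta,\Ad(b_i)e_\alpha)}{d_\alpha}
 =\frac{d_\beta}{d_\alpha}\cdot\bigl(\text{coefficient of $e_\beta$ in }\Ad(b_i)e_\alpha\bigr).
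\]
By \eqref{eqn:kappa}, the determinant is $\pm\kappa D$.

The differential of $g$ is the map
\[
 \coker\Bigl(\lien\to\bigoplus\lien/\lieh_i\Bigr)\longrightarrow
 \coker\Bigl(\lien^n\to\bigoplus(\lien/\lieh_i\oplus\lien/\lieh_{i+1})\Bigr)
\]
induced by diagonal inclusions. So its determinant is, up to sign, that of
\[
 \lien^n/\lien\longrightarrow\bigoplus\lien/\lieh_i,\qquad (X_i)\mapsto(X_i-X_{i-1}).
\]
Taking successive differences identifies $\lien^n/\lien$ with the kernel $S$ of the sum map $\lien^n\to\lien$, and preserves volume. The determinant of $S\to\lien^n/\bigoplus\lieh_i$ and that of $\bigoplus\lieh_i\to\lien^n/S$ both agree, up to sign, with the determinant of $S\oplus\bigoplus\lieh_i\to\lien^n$. The second of these is $D$.
\end{proof}

Since $f$ is dominant and we are in characteristic zero, $D$ is not identically zero. It follows that $g$ is also dominant and generically finite.

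\subsection{The fibers of $g$}

\begin{lemma}\label{lemma:fiber}
The fiber of $g$ through the orbit of $(A_1,\dots,A_n)$ is isomorphic to
\[
 \{(v_1,\dots,v_n)\in H_1\times\cdots\times H_n\mid v_1\cdots v_n=1\},
\]
over any field of definition of the $A_i$. Consequently $\deg g=c^\vee$.
\end{lemma}

\begin{proof}
A sequence $(A_i')$ represents a point of this fiber exactly when there are elements $u_i\in U$ with $(A_i',A'_{i+1})=u_i\cdot(A_i,A_{i+1})$. The $u_i$ are unique. The only conditions on them are $u_{i-1}A_i=u_iA_i$, which say that $v_i=u_{i-1}^{-1}u_i$ lies in $H_i$. Passing to the quotient by $U$ gives the first claim.

Next consider the multiplication map $\prod H_i\to U$. Its fiber through $(h_i)$ consists of the sequences $(h_iv_i)$ such that $v_1'\cdots v_n'=1$, where $v_i'$ is the conjugate of $v_i$ by $h_1\cdots h_i$. This is the fiber of $g$ through the point obtained by replacing $b_i$ with $h_1\cdots h_ib_i$. That point is general when the $b_i$ and $h_i$ are.
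\end{proof}

\section{Logarithmic coordinates}\label{sec:coords}

To finish the proof of Theorem \ref{thm:duality}, we must express $\omega_Y$ and $\omega_C$ in coordinates. We include the argument because the normalization of the forms matters.

\begin{lemma}\label{lemma:step}
Suppose $R_{u,v}$ is nonempty, and $u=s_iu'$ with $\ell(u)=\ell(u')+1$. There is a birational map from $R_{u',v}$ to $R_{u,v}\times\Gm$ under which
\[
 \omega_{u',v}=\pm\,\omega_{u,v}\wedge dp/p,
\]
where $p$ is the coordinate on $\Gm$.
\end{lemma}

\begin{proof}
We have $\Phi(u)=\Phi(u')\cup\{(u')^{-1}\alpha_i\}$, so there is a projection from $O_{u'}=U/U_{u'}$ to $O_u=U/U_u$. Its fiber over $A=b\dot u^{-1}U^-$ is the affine line of points
\[
 A_z=b\,(\dot u')^{-1}\exp(ze_{\alpha_i})\,U^- ,
\]
and $\mu_{u'}=\pm\mu_u\wedge dz$.

Since $\langle\rho,\alpha_i^\vee\rangle=1$, we have $\exp(ze_{\alpha_i})v_-=v_-\pm z\,\dot s_i^{-1}v_-$. For $A'\in O_v$, this gives
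\[
 \Delta(A_z,A')=\Delta(A_0,A')\pm z\,\Delta(A,A').
\]
So the $U$-invariant function $p=\Delta(A_z,A')/\Delta(A,A')$ is an affine coordinate on the fiber whenever $\Delta(A,A')\neq0$. Along the fiber, $dp=\pm dz$. Substituting in the definition of $\omega_{u',v}$ proves the lemma.
\end{proof}

By Deodhar's decomposition, a nonempty $R_{u,v}$ contains a dense open subset isomorphic to a split torus \cite{deodhar,mr}. Let $q$ denote the standard coordinates on this torus.

\begin{proposition}\label{prop:deodhar}
We have $\omega_{u,v}=\pm\dlog q$.
\end{proposition}

\begin{proof}
The form is regular and nowhere zero on the torus, so $\omega_{u,v}=\gamma\,q^a\dlog q$ for some $\gamma\in\Q^*$ and some Laurent monomial $q^a$. Apply Lemma \ref{lemma:step} repeatedly, first to $u$ and then, by symmetry, to $v$. We get coordinates $(q,p)$ on $R_{1,1}$ with
\[
 \omega_{1,1}=\pm\gamma\,q^a\dlog q\wedge\dlog p .
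\]
On the other hand, $R_{w_0,1}$ is a point, and $\omega_{w_0,1}=\pm1$. Starting from there, the same lemma gives coordinates $p'$ on $R_{1,1}$ with $\omega_{1,1}=\pm\dlog p'$.

Now apply Lemma \ref{lemma:leading}, expanding $p'$ in the variables $(q,p)$. The exponent of $q^a$ is nonnegative for every monomial order, so $a=0$. Then $\pm\gamma$ is the determinant of the leading exponents of $p'$. This is an integer, because the $p'_j$ are rational functions of $(q,p)$. Exchanging the two coordinate systems shows that $1/\gamma$ is also an integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:duality}]
First consider the Schubert problem $(1,\dots,1,w_0)$. Here $x$ is determined by $y_n$, so $f$ is birational, and $\kappa=1$. By \eqref{eqn:Z}, the variety $Z$ is open in $U\backslash U^{n-1}$. The map $g$ sends $(b_1,\dots,b_{n-1})$ to the $n-2$ elements $b_i^{-1}b_{i+1}$, so it is a birational map to $Y=(R_{1,1})^{n-2}$. Propositions \ref{prop:jacobians} and \ref{prop:deodhar} thus provide coordinates $t$ on $C$ with $\omega_C=\pm\dlog t$.

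The variety $C$ and the form $\omega_C$ do not depend on the Schubert problem. For an arbitrary problem, the same two propositions give
\[
 f^*\dlog t=\pm\kappa D\,\omega_Z=\pm\kappa\,g^*\dlog q .
\]
The remaining assertions were proved in \S\ref{sec:forms}.
\end{proof}

\section{Valuations and real solutions}\label{sec:real}

Let $K=\Q(Z)$. It is a finite extension of both $\Q(t)$ and $\Q(q)$, of degrees $c$ and $c^\vee$. The solutions in Theorem \ref{thm:leading} are the embeddings $K\to\KK$ over $\Q(t)$.

\begin{proof}[Proof of Theorem \ref{thm:leading}]
By Theorem \ref{thm:duality}, the ratio $\dlog q/\dlog t$ is the constant $\pm1/\kappa$. By Lemma \ref{lemma:leading}, its constant term is $\det(a_1,\dots,a_m)$.
\end{proof}

Now use the lexicographic order for which the series with rational coefficients and exponents in $\Z^m$ form the field $\Q((t_1))\cdots((t_m))$. Let $\nu$ be the resulting valuation on $F=\Q(t)$. It has value group $\Z^m$ and residue field $\Q$.

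We will use three standard facts; the first two can be found in \cite{ep}.
\begin{itemize}
\item In residue characteristic zero, the degree of a finite extension is the sum, over all extensions of the valuation, of the ramification index times the residue degree. Each summand is the degree of the corresponding extension of henselizations.
\item If a valued field has residue field $\Q$ and value group isomorphic to $\Z^m$, it has exactly $2^m$ orderings for which the valuation ring is convex. This is the Baer--Krull theorem.
\item If $k$ is real closed, or henselian for a nontrivial valuation, then $k$ is existentially closed in $k((t))$ \cite{pop}. That is, a $k$-variety with a point over $k((t))$ has a point over $k$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Suppose $c^\vee=1$, so $K=\Q(q)$. Any extension $\tilde\nu$ of $\nu$ to $K$ is induced by an embedding in $\KK$. By Theorem \ref{thm:leading}, the values $a_j=\tilde\nu(q_j)$ are linearly independent. Distinct monomials in $q$ therefore have distinct values, and every nonzero polynomial has a unique leading term. Hence $\tilde\nu$ has residue field $\Q$ and value group $\Lambda=\sum\Z a_j$.

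This group contains $\Z^m$, with index $1/|\det(a_1,\dots,a_m)|=\kappa$. So $\kappa$ is an integer, and $\nu$ has exactly $c/\kappa$ extensions.

Each extension is convex for $2^m$ orderings of $K$. No ordering occurs twice, because the convex valuation rings of an ordered field form a chain, while distinct extensions of $\nu$ are incomparable. Each of these $2^mc/\kappa$ orderings restricts to one of the $2^m$ orderings of $F$ for which $\nu$ is convex. Some ordering of $F$ thus has at least $c/\kappa$ extensions. Over the corresponding real closure of $F$, at least $c/\kappa$ solutions are rational.

Let $C_0\subset C$ be a dense open set over which the Schubert varieties meet transversally, and within the open cells. By Tarski's transfer principle, some real point of $C_0$ has at least $c/\kappa$ real preimages. A point of $C$ over any field is represented by flags over that field, as one sees by putting $y_1$ and the decorated flag $y_n$ in standard position. This proves (1).

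If also $\kappa=1$, every extension of $\nu$ has local degree one. All $c$ solutions are then defined over the henselization of $F$, which embeds in $\Q((t_1))\cdots((t_m))$. Consider the variety parametrizing a point of $C_0$ together with $c$ distinct preimages. For $k=\R$ or $\Q_p$, it has a point over $k((t_1))\cdots((t_m))$. Applying existential closedness $m$ times, we find a point over $k$.

The coordinates $t$ are the same for all problems with $n$ conditions, and there are finitely many such problems. We may therefore apply this argument to the fiber product over $C$ of the corresponding varieties. This proves (2).

Finally, suppose $c=1$, so $K=\Q(t)$. The arguments above apply with $t$ and $q$ exchanged, and with $\kappa$ replaced by $1/\kappa$. They show that $1/\kappa$ is an integer dividing $c^\vee$. When $\kappa=1$, they give a $k$-point of $Y$ whose fiber consists of exactly $c^\vee$ points, all rational. By Lemma \ref{lemma:fiber}, this fiber is the set of factorizations of $1$ with respect to subgroups $H_i$ defined over $k$. This proves (3).
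\end{proof}

\begin{remark}
When $c^\vee=1$, the proof gives a positive formula for $c$. Write each $t_i$ as a rational function of $q$. Then $c/\kappa$ is the number of bases $(a_1,\dots,a_m)$ of $\Q^m$ for which the monomial valuation $q_j\mapsto a_j$ sends $t_1,\dots,t_m$ to the standard basis.
\end{remark}

\section{Factorization in unipotent groups}\label{sec:factor}

By Lemma \ref{lemma:fiber}, in order to show $c^\vee=1$ it is enough to verify the following statement:
\begin{equation}\label{eqn:unique}
 \parbox{0.8\textwidth}{\emph{If $\lien=\lieh_1\oplus\cdots\oplus\lieh_n$, and $v_1\cdots v_n=1$ with $v_i\in H_i$, then every $v_i$ is equal to $1$.}}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $\liea_j\subset\lien$ be the ideal with roots $I_j$. It is stable under $U$, so $\dim(\lieh_i\cap\liea_j)=|\Phi(w_i)\cap I_j|$. Since the sum of the $\lieh_i$ is direct and $I_j$ is tight, we get $\liea_j=\bigoplus_i(\lieh_i\cap\liea_j)$. The same holds for $j+1$, and so
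\begin{equation}\label{eqn:layer}
 \liea_j/\liea_{j+1}=\bigoplus_i\bar\lieh_i,\qquad\text{where }\ \bar\lieh_i=(\lieh_i\cap\liea_j)/(\lieh_i\cap\liea_{j+1}).
\end{equation}
Conjugation by $U$ can only raise roots. Thus $\bar\lieh_i$ is contained in the span of the root vectors of $L_i$, where $L=I_j\smallsetminus I_{j+1}$.

Suppose $v_1\cdots v_n=1$, and assume by induction that every $v_i$ lies in $\exp\liea_j$. Let $X_i\in\bar\lieh_i$ be the image of $\log v_i$. By hypothesis, $X_1,\dots,X_k$ commute with one another in $\liea_j/\liea_{j+1}$, and so do $X_{k+1},\dots,X_n$. In the quotient group, the relation therefore reads
\[
 \exp(X_1+\cdots+X_k)=\exp(-X_{k+1}-\cdots-X_n).
\]
The exponential map is injective, so $\sum X_i=0$. By \eqref{eqn:layer}, all $X_i$ vanish, and every $v_i$ lies in $\exp\liea_{j+1}$. This establishes \eqref{eqn:unique}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classes}]
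We may assume the degree is positive. We may also reorder the conditions, and add trivial ones so that there are at least three.

To pass from $G/P$ to $G/B$, append one more condition, the longest element $w_P$ of the Weyl group of the Levi factor. Its Schubert variety meets a general fiber of $G/B\to G/P$ transversally in one point. So for general flags, projection is a bijection between the solutions of the two problems, and it takes rational points to rational points. By Theorem \ref{thm:real}(2), it suffices to show that $c^\vee=1$ for the new problem.

The set $\Phi(w_P)$ consists of the positive roots of the Levi factor, and the other inversion sets contain none of these roots. Hence $I_1=\{\alpha\mid\hgt_P(\alpha)\geq1\}$ is tight, and all indices commute on $R^+\smallsetminus I_1$.

In case (1), put $I_j=\{\alpha\mid\hgt_P(\alpha)\geq2^{j-1}\}$ for $j\geq1$. The sum of two roots in $I_j\smallsetminus I_{j+1}$ never lies in that layer, so Theorem \ref{thm:criterion} applies.

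In case (2), put $I_2=\emptyset$, and list the conditions from $G/P'$ first. For each of these, $L_i$ consists of roots of the unipotent radical of $P'$. That radical is abelian, so these indices commute on $L=I_1$. The remaining indices commute for the same reason, and again Theorem \ref{thm:criterion} applies.

In case (3), we verify \eqref{eqn:unique} directly with matrices. The Lie algebra of $U_w$ is closed under matrix multiplication, so $H_i=1+\lieh_i$. The nonzero entries of a matrix in $\lieh_i$ lie in rows at most $\max\Des(w_i)$, and in columns greater than $\min\Des(w_i)$. It follows that $\lieh_i\lieh_j=0$ whenever every descent of $w_j$ is less than or equal to every descent of $w_i$.

List the first family as $w_1,\dots,w_k$, in decreasing order of descents. List the second as $w_{k+1},\dots,w_n$, in increasing order. Write $v_i=1+X_i$ for $i\leq k$, and $v_i^{-1}=1+X_i$ for $i>k$. In the relation $v_1\cdots v_k=v_n^{-1}\cdots v_{k+1}^{-1}$, all products of two or more $X_i$ vanish, leaving
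\[
 X_1+\cdots+X_k=X_{k+1}+\cdots+X_n .
\]
Since the sum of the $\lieh_i$ is direct, every $X_i$ is zero.
\end{proof}

\section{Examples}

\begin{example}
Consider flags $\ell\subset H$ in $\mathbb{P}^3$, where the line $\ell$ meets three given lines and the plane $H$ contains two given points. There are two solutions. The problem is not Levi-movable, but it falls under case (2) of Corollary \ref{cor:classes}. The proof places the three lines consecutively in the cyclic order. This is also the order for which osculating flags always give real solutions \cite{rsss}.
\end{example}

The next two examples show the role of $\kappa$. Let $G$ be of type $G_2$, with short simple root $\alpha_1$ and long simple root $\alpha_2$. There are three short positive roots, each with $d_\alpha=3$. We use the presentation of the cohomology ring in \cite{anderson}, where $\sigma_{s_1}=x_1$, $\sigma_{s_2}=x_1+x_2$, and $x_1^2+x_2^2=x_1x_2$.

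\begin{example}
Take the problem $(s_2,\,s_2,\,s_2s_1s_2,\,s_1)$, which comes from the variety of $2$-planes isotropic for the trilinear form. We have $\sigma_{s_2}^2=3x_1x_2=3\sigma_{s_1s_2}$, so $c=3$. Since
\[
 \Phi(s_2s_1s_2)=\{\alpha_2,\ \alpha_1+\alpha_2,\ 3\alpha_1+2\alpha_2\},
\]
the ideals defined by the coefficient of $\alpha_2$ are tight, and $c^\vee=1$. The four inversion sets contain two short roots in all, so $\kappa=3$.

Thus $\nu$ has a single extension, and it is totally ramified. For every ordering of $\Q(t)$ for which $\nu$ is convex, exactly one of the three solutions is real. In particular, the splitting in Theorem \ref{thm:real}(2) can fail when $\kappa\neq1$.
\end{example}

\begin{example}
Exchanging the two simple reflections gives the problem $(s_1,\,s_1,\,s_1s_2s_1,\,s_2)$. It asks for the intersection of a plane with two hyperplanes in the $5$-dimensional quadric, so $c=1$. Now the inversion sets contain four short roots, and $\kappa=1/3$. By Theorem \ref{thm:real}(3), the dual degree is divisible by $3$.
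\end{example}

\appendix

\section{Two lemmas on determinants}

\begin{lemma}\label{lemma:det}
Let $d:E\to F$ be an injective linear map which carries a subspace $E'$ into a subspace $F'$. Suppose $E/E'$ and $F/F'$ have the same dimension, and let $d''$ be the induced map between them. Give all six spaces volume elements, compatibly with the two exact sequences. Then the map $F'/dE'\to F/dE$ has determinant $\pm\det d''$.
\end{lemma}

\begin{proof}
Choose a basis $(\mathbf e',\mathbf e'')$ of $E$ such that $\mathbf e'$ and the image of $\mathbf e''$ are bases of volume one of $E'$ and $E/E'$. Choose $\mathbf c$ so that $(d\mathbf e',\mathbf c)$ is a basis of volume one of $F'$. The required determinant is the volume of $(d\mathbf e',d\mathbf e'',\mathbf c)$ in $F$. Up to sign, this is the volume of the image of $d\mathbf e''$ in $F/F'$.
\end{proof}

\begin{lemma}\label{lemma:leading}
Let $K$ be a finite extension of $\Q(t_1,\dots,t_m)$, embedded over $\Q(t)$ in the series field $\KK$ for some total order on $\Q^m$. Let $q_1,\dots,q_m\in K^*$ have leading exponents $a_1,\dots,a_m$, and write $\dlog q=J\dlog t$. Then $J$ has no term with negative exponent, and its constant term is $\det(a_1,\dots,a_m)$.
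\end{lemma}

\begin{proof}
The operator $\theta_i=t_i\,\partial/\partial t_i$ acts termwise on $\KK$ as a derivation. Its restriction to $K$ is the unique derivation extending the one on $\Q(t)$. Hence $J=\det(\theta_iq_j/q_j)$.

Write $q_j=\gamma_jt^{a_j}(1+\epsilon_j)$, where all exponents in $\epsilon_j$ are positive. Then $\theta_iq_j/q_j$ is the $i$th entry of $a_j$ plus $\theta_i\epsilon_j/(1+\epsilon_j)$. The latter series has only positive exponents.
\end{proof}

\begin{thebibliography}{RSSS}

\bibitem[An]{anderson} D. Anderson, \emph{Chern class formulas for $G_2$ Schubert loci}, Trans. Amer. Math. Soc. \textbf{363} (2011).

\bibitem[BK]{bk} P. Belkale and S. Kumar, \emph{Eigenvalue problem and a new product in cohomology of flag varieties}, Invent. Math. \textbf{166} (2006).

\bibitem[De]{deodhar} V. Deodhar, \emph{On some geometric aspects of Bruhat orderings. I}, Invent. Math. \textbf{79} (1985).

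\bibitem[EP]{ep} A. Engler and A. Prestel, \emph{Valued Fields}, Springer, 2005.

\bibitem[FG]{fg} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES \textbf{103} (2006).

\bibitem[GS]{gs} A. Goncharov and L. Shen, \emph{Geometry of canonical bases and mirror symmetry}, Invent. Math. \textbf{202} (2015).

\bibitem[HY]{hy} R. Hodges and H. Yin, \emph{The weight of three flags}, arXiv:2612.45309.

\bibitem[Hu]{huang} D. Huang, \emph{Schubert products for permutations with separated descents}, Int. Math. Res. Not. (2023).

\bibitem[Kl]{kleiman} S. Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974).

\bibitem[KLS]{kls} A. Knutson, T. Lam, and D. Speyer, \emph{Projections of Richardson varieties}, J. Reine Angew. Math. \textbf{687} (2014).

\bibitem[KZ]{kzj} A. Knutson and P. Zinn-Justin, \emph{Schubert puzzles and integrability III: separated descents}, Electron. J. Combin. \textbf{33} (2026).

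\bibitem[MR]{mr} R. Marsh and K. Rietsch, \emph{Parametrizations of flag varieties}, Represent. Theory \textbf{8} (2004).

\bibitem[MTV]{mtv} E. Mukhin, V. Tarasov, and A. Varchenko, \emph{Schubert calculus and representations of the general linear group}, J. Amer. Math. Soc. \textbf{22} (2009).

\bibitem[Po]{pop} F. Pop, \emph{Embedding problems over large fields}, Ann. of Math. \textbf{144} (1996).

\bibitem[Pu1]{purbhoo} K. Purbhoo, \emph{Vanishing and nonvanishing criteria in Schubert calculus}, Int. Math. Res. Not. (2006).

\bibitem[Pu2]{purbhoo-og} K. Purbhoo, \emph{Reality and transversality for Schubert calculus in $OG(n,2n+1)$}, Math. Res. Lett. \textbf{17} (2010).

\bibitem[RR]{rr} N. Ressayre and E. Richmond, \emph{Branching Schubert calculus and the Belkale--Kumar product on cohomology}, Proc. Amer. Math. Soc. \textbf{139} (2011).

\bibitem[RSSS]{rsss} J. Ruffo, Y. Sivan, E. Soprunova, and F. Sottile, \emph{Experimentation and conjectures in the real Schubert calculus for flag manifolds}, Experiment. Math. \textbf{15} (2006).

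\bibitem[So]{sottile} F. Sottile, \emph{Some real and unreal enumerative geometry for flag manifolds}, Michigan Math. J. \textbf{48} (2000).

\bibitem[Va]{vakil} R. Vakil, \emph{Schubert induction}, Ann. of Math. \textbf{164} (2006).

\end{thebibliography}

\end{document}
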